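\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbf{V}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\ol}{\overline}

\begin{document}

\title[Entropy plateaus of unique $q$-expansions]{Entropy plateaus of unique $q$-expansions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a positive integer $M$ and a base $q\in(1,M+1]$, let $H(q)$ be the topological entropy of the set of unique $q$-expansions with digits in $\{0,\ldots,M\}$. Alcaraz Barrera, Baker and Kong proved that, above the Komornik--Loreti constant, the plateaus of $H$ are exactly the irreducible and $*$-irreducible intervals.

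We give a short and elementary proof of their theorem. We show that the level set $\{H=\log s\}$ is delimited by the smallest and the largest of certain expansions of $1$ in base $s$, and we read off the plateaus from these two expansions. The proof treats both kinds of interval at once. It does not use transitivity, Perron--Frobenius theory or the continuity of $H$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

\noindent Let $M$ be a positive integer and let $1<q\le M+1$. A \emph{$q$-expansion} of a real number $x$ is a sequence $(x_i)$ of digits from $\{0,\ldots,M\}$ such that
\[
x=\sum_{i=1}^\f\frac{x_i}{q^i}.
\]
The study of these expansions began with R\'enyi \cite{Renyi} and Parry \cite{Parry60}. Let $\U_q$ be the set of sequences which are the only $q$-expansion of their sum. Its size is measured by the \emph{entropy function}
\[
H(q):=\lim_{n\to\f}\frac{\log\#B_n(\U_q)}{n},
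\]
where $B_n(X)$ is the set of words of length $n$ occurring in the sequences of $X$.

The function $H$ is positive precisely when $q$ exceeds the Komornik--Loreti constant $q_c$ \cite{GS,KLD,KKL}, and its graph is a Devil's staircase \cite{KKL,AK19}. A maximal non-degenerate interval on which $H$ is constant is called an \emph{entropy plateau}. For $M=1$ the plateaus were studied by Nilsson \cite{Nilsson} and Alcaraz Barrera \cite{AB}. Their determination for every $M$ is the main result of Alcaraz Barrera, Baker and Kong \cite[Theorem 2]{ABK}, and is restated as Theorem \ref{th1} below.

The proof in \cite{ABK} first decides when a subshift $\V_q$ associated with $\U_q$ is transitive. In a range of bases where it is not, a transitive component of full entropy is constructed. Perron--Frobenius theory and a covering argument modulo null sets then identify the plateaus. Allaart \cite{Allaart} simplified this proof. He introduced a composition of words, based on the block maps of \cite{AK21}, which reduces the $*$-irreducible case to the irreducible one, and he streamlined the argument in the latter case.

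In this paper we fix the value $\log s$ of the entropy, and use $s$ as a second base, with the digits centred at zero. A count of words shows that the largest sequence of $\V_q$ is an expansion of $1$ in this base, with all its tails in $[-1,1]$. Either there is only one such expansion, or the smallest and the largest have the form $w^\f$ and $w^+\ol{w}^{\,\f}$. We show that these two expansions delimit the level set of $H$ (Theorem \ref{th2}). It then remains only to recognise irreducibility as the property of being the smallest expansion.

Several of the ideas have a history. Models of constant slope go back to Parry \cite{Parry66} and to Milnor and Thurston \cite{MT}, and Douady \cite{Douady} used them to describe the level sets of entropy for quadratic maps. Centred $\beta$-expansions were studied by Akiyama and Scheicher \cite{AS}. For lexicographic shifts on two letters, the entropy is expressed through a root of a kneading series by Glendinning and Hall \cite{GH}, by Barnsley, Steiner and Vince \cite[Lemma 3]{BSV}, and by Lu, Steiner and Zou \cite[Theorem 1.2]{LSZ}, who apply this to unique expansions. Proposition \ref{prop:31} is a symmetric version for $M+1$ letters. We prove it by a signed count, followed by the same passage to the limit as in \cite{LSZ}. Lemma \ref{lem:51} corresponds to \cite[Lemmas 5.1 and 5.5]{ABK}, and has two-letter analogues in \cite[Lemma 8]{BSV} and \cite[Theorem 1.6]{LSZ}. Lemma \ref{lem:43} is a matrix-free form of the lower bound $2^{1/m}$ for Perron eigenvalues used by Penner \cite{Penner}. All of these statements are proved here in full.

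In Section \ref{sec:2} we list the three standard facts that we assume, and state the results. Section \ref{sec:3} contains the count of words, and Section \ref{sec:4} describes the centred expansions of $1$. Both theorems are proved in Section \ref{sec:5}.

\section{Preliminaries and main results}\label{sec:2}

\subsection{Symbolic dynamics and unique expansions}
We give $\Sigma:=\{0,\ldots,M\}^\f$ the product topology and the lexicographic order $\prec$, and denote the left shift by $\si$. Words of equal length are also ordered lexicographically. The \emph{reflection} $\ol{x}$ of a word or sequence $x$ is obtained by replacing each digit $d$ with $M-d$. For a word $w$ we write $|w|$ for its length and $w^\f$ for $ww\cdots$. The words $w^+$ and $w^-$ are obtained by raising and lowering the last digit by one, when this is possible.

We will use the following observation several times:
\begin{equation}\label{eq:21}
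\text{if } c\succ w^\f \text{ and } \si^{|w|}c\lle c,\quad\text{then}\quad c_1\ldots c_{|w|}\succ w.
\end{equation}
Indeed, otherwise $c$ begins with $w$, and $c\lle wc\lle w^2c\lle\cdots$ gives $c\lle w^\f$.

For $c\in\Sigma$ put
\[
\V(c):=\{x\in\Sigma:\ \ol{c}\lle\si^nx\lle c\text{ for all }n\ge0\},\qquad
g(c):=\lim_{n\to\f}\big(\#B_n(\V(c))\big)^{1/n},
\]
with $g(c):=1$ if $\V(c)$ is empty. By submultiplicativity the limit exists and is an infimum. Both $\V(c)$ and $g(c)\in[1,M+1]$ are non-decreasing in $c$. Let
\[
\V:=\{a\in\Sigma: a\in\V(a)\}.
\]
The set $\V(c)$ is compact, and is mapped into itself by the shift and by reflection. So, if it is non-empty, then
\begin{equation}\label{eq:22}
a:=\max\V(c)\quad\text{satisfies}\quad a\in\V,\quad a\lle c,\quad \V(a)=\V(c).
\end{equation}

Let $\al(q)$ be the largest $q$-expansion of $1$ that does not end in $0^\f$, and put $\V_q:=\V(\al(q))$. Write $M=2k$ or $M=2k+1$. The \emph{Komornik--Loreti constant} $q_c$ is given by $\al(q_c)=\la$, where $\la=(\la_i)$ is the non-periodic sequence determined by
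\[
\la_1=k+1,\qquad \la_1\ldots\la_{2^{n+1}}=\la_1\ldots\la_{2^n}\,\ol{\la_1\ldots\la_{2^n}}^{\,+}\quad(n\ge0);
\]
see \cite{KL}. We assume the following facts, which are also background material in \cite{ABK}.
\begin{enumerate}
\item[(A)] The map $\al$ is an increasing bijection from $(1,M+1]$ onto the set of $c\in\Sigma$ that do not end in $0^\f$ and satisfy $\si^nc\lle c$ for all $n\geq 0$ \cite{Parry60,BK}.
\item[(B)] $H(q)=\log g(\al(q))$ for all $q\in(1,M+1]$ \cite[Proposition 2.8]{KKL}; see also \cite{AK19}.
\item[(C)] $H(q)>0$ if and only if $q>q_c$ \cite{GS,KLD,KKL}.
\end{enumerate}
In particular $H$ is non-decreasing. No sequence of $\V$ ends in $0^\f$, so each of them is of the form $\al(q)$. Hence
\begin{equation}\label{eq:23}
g(a)>1\iff a\succ\la\qquad\text{for }a\in\V.
\end{equation}

For $n\ge1$ let $\ell_n:=2^{n-1}$ if $M$ is even, and $\ell_n:=2^n$ if $M$ is odd. Put
\[
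u_n:=\la_1\ldots\la_{\ell_n}^-,\qquad \xi(n):=u_n^+\,\ol{u_n}^{\,\f}.
\]
Thus $u_1=k$ or $u_1=(k+1)k$ according to the parity of $M$, and $u_{n+1}=u_n^+\ol{u_n^+}$. Both $\xi(n)$ and $\xi(n+1)$ begin with $u_{n+1}^+=u_n^+\ol{u_n}$, and they continue with $\ol{u_n}$ and $\ol{u_n^+}$ respectively. So $\xi(n)$ decreases strictly to $\la$. Note also that $\xi(1)$, which is $(k+1)k^\f$ or $(k+1)((k+1)k)^\f$, is not of the form $w^\f$.

The next definition collects Definitions 2.6, 2.8 and 2.9 of \cite{ABK}. Our word $v$ is the word $a_1\ldots a_j^-$ that appears there.

\begin{definition}\label{def:21}
Let $a\in\V$. We say that a word $v$ \emph{reduces} $a$ if
\[
v^\f\in\V,\qquad a\text{ begins with }v^+,\qquad a\lle v^+\ol{v}^{\,\f}.
\]
\begin{enumerate}
\item The sequence $a$ is \emph{irreducible} if no word reduces it.
\item It is \emph{$*$-irreducible} if, for some $n\ge1$, we have $\xi(n+1)\lle a\prec\xi(n)$ and no word of length greater than $\ell_{n+1}$ reduces $a$.
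\item An interval $[p_L,p_R]\subseteq(q_c,M+1]$ is \emph{irreducible} (or \emph{$*$-irreducible}) if $\al(p_L)$ has the property of that name, and
\[
\al(p_L)=v^\f,\qquad\al(p_R)=v^+\ol{v}^{\,\f}
\]
for some word $v$ whose last digit is less than $M$.
\end{enumerate}
\end{definition}

\subsection{Main results}
Our aim is to prove the following theorem.

\begin{main}[Alcaraz Barrera, Baker and Kong]\label{th1}
The entropy plateaus $[p_L,p_R]$ contained in $(q_c,M+1]$ are precisely the irreducible intervals and the $*$-irreducible intervals.
\end{main}

We deduce it from a description of all level sets of $H$ in $(q_c,M+1]$. For $s>1$ and $x\in\Sigma$ define
\[
\phi_s(x):=\sum_{i=1}^\f\frac{2x_i-M}{s^i},
\]
and let
\[
X_s:=\{x\in\Sigma:\ |\phi_s(\si^nx)|\le1\text{ for all }n\ge0\},\qquad E_s:=\{x\in X_s:\ \phi_s(x)=1\}.
\]
Since $\phi_s(\ol{x})=-\phi_s(x)$, the set $X_s$ is mapped into itself by reflection as well as by the shift. We call the elements of $E_s$ the \emph{centred expansions of $1$} in base $s$. For $s\le M+1$ they form a non-empty compact set (see Proposition \ref{prop:42}), and we write
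\[
a_s:=\min E_s,\qquad b_s:=\max E_s.
\]

\begin{main}\label{th2}
Let $p\in(q_c,M+1]$ and write $H(p)=\log s$. Then for every $q\in(1,M+1]$,
\[
H(q)=\log s\quad\Longleftrightarrow\quad a_s\lle\al(q)\lle b_s.
\]
\end{main}

\section{Topological entropy of $(\V_q,\si)$}\label{sec:3}

\noindent In this section we show that every $a\in\V$ with $g(a)>1$ is a centred expansion of $1$ in base $g(a)$.

\begin{proposition}\label{prop:31}
Let $a\in\V$ and $\gamma=g(a)$.
\begin{enumerate}
\item We have $\phi_s(a)<1$ for all $s>\gamma$.
\item If $\gamma>1$, then $\V(a)\subseteq X_\gamma$ and $a\in E_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B_n=B_n(\V(a))$ and $N_n=\#B_n$, with $N_0=1$. Let $C_n$ be the set of words consisting of an arbitrary digit followed by a word of $B_{n-1}$. Then
\begin{equation}\label{eq:31}
B_n=\{w\in C_n:\ \ol{a_1\ldots a_n}\lle w\lle a_1\ldots a_n\}.
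\end{equation}
The inclusion $\subseteq$ is clear. Conversely, the two bounds belong to $B_n$ because $a,\ol a\in\V(a)$. If $w=dv\in C_n$ lies strictly between them, extend $v$ to a sequence $y\in\V(a)$. Then $dy\in\V(a)$, so $w\in B_n$.

For $x\in\V(a)$ consider the signed rank
\[
r_n(x):=\#\{w\in B_n: w\prec x_1\ldots x_n\}-\#\{w\in B_n: w\succ x_1\ldots x_n\},\qquad r_0(x)=0.
\]
By \eqref{eq:31} and reflection, $C_n\setminus B_n$ has as many words below $x_1\ldots x_n$ as above it. So we may replace $B_n$ by $C_n$ in this definition. Sorting the words of $C_n$ by their first digit, we obtain
\[
r_n(x)=x_1N_{n-1}-(M-x_1)N_{n-1}+r_{n-1}(\si x),\quad\text{and hence}\quad r_n(x)=\sum_{i=1}^n(2x_i-M)N_{n-i}.
\]

For $s>\gamma$ the series $F(s):=\sum_{n\ge0}N_ns^{-n}$ converges, and the last formula shows that $\sum_{n\geq 0} r_n(x)s^{-n}=\phi_s(x)F(s)$. Since $|r_n(x)|\le N_n-1=r_n(a)$, it follows that
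\begin{equation}\label{eq:32}
|\phi_s(x)|\le\phi_s(a)=1-\frac{s}{(s-1)F(s)}\qquad\text{for all }x\in\V(a).
\end{equation}
This proves (1). As $N_n\ge\gamma^n$, we have $F(s)\to\f$ when $s\searrow\gamma$. So, if $\gamma>1$, then \eqref{eq:32} gives in the limit $|\phi_\gamma(x)|\le\phi_\gamma(a)=1$ for all $x\in\V(a)$. This proves (2), because $\V(a)$ is shift invariant.
\end{proof}

We record a consequence of part (1):
\begin{equation}\label{eq:33}
a\in\V\cap E_s\quad\Longrightarrow\quad g(a)\ge s.
\end{equation}

\section{Centred expansions of $1$}\label{sec:4}

\noindent Throughout this section $s\in(1,M+1]$ is fixed and $\phi=\phi_s$. If $x,y\in\Sigma$ have the same first $m-1$ digits, then
\begin{equation}\label{eq:41}
s^m\big(\phi(y)-\phi(x)\big)=2(y_m-x_m)+\phi(\si^my)-\phi(\si^mx).
\end{equation}

\begin{lemma}\label{lem:41}
\begin{enumerate}
\item The function $\phi$ is non-decreasing on $X_s$.
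\item Let $v$ be a word whose last digit is less than $M$, and suppose that $vx\in E_s$ for some $x\in E_s$. Then $vy\in E_s$ and $v^+\ol{y}\in E_s$ for every $y\in E_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:41} at the first place where two sequences differ. For (2), let $z=vy$ or $z=v^+\ol y$. By \eqref{eq:41} we have $\phi(\si^nz)=\phi(\si^n(vx))$ for $0\le n<|v|$. Moreover $\si^{|v|}z\in X_s$, so $z\in E_s$.
\end{proof}

The endpoints of the plateaus come from the following proposition.

\begin{proposition}\label{prop:42}
The set $E_s$ is non-empty and compact, and $a_s,b_s\in\V$. If $a_s\ne b_s$, then there is a word $w$ such that
\[
a_s=w^\f,\qquad b_s=w^+\ol{w}^{\,\f}.
\]
\end{proposition}

\begin{proof}
Compactness is clear. The intervals $[-1,1]+2d-M$ with $0\le d\le M$ cover $[-s,s]$. So, starting from $t_0=1$, we can choose digits $x_n$ such that $t_n:=st_{n-1}-(2x_n-M)$ stays in $[-1,1]$. Then $t_n=\phi(\si^nx)$ for all $n$, and $x\in E_s$.

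Write $a=a_s$ and $b=b_s$. By Lemma \ref{lem:41} (1) we have $b=\max X_s$. As $X_s$ contains the shifts of $b$ and their reflections, $b\in\V$.

Suppose now that $a\ne b$, and let $m$ be the first place where they differ. Let $w$ be the prefix of $a$ of length $m$. The left hand side of \eqref{eq:41} vanishes for $x=a$ and $y=b$. This forces $b$ to begin with $w^+$, and it forces $\phi(\si^ma)=1$ and $\phi(\si^mb)=-1$. Thus $\si^ma$ and $\ol{\si^mb}$ lie in $E_s$, and by the minimality of $a$,
\[
wa\lle w\,\si^ma=a,\qquad w^+\ol{a}\lge w^+\si^mb=b.
\]
By Lemma \ref{lem:41} (2) both $wa$ and $w^+\ol a$ lie in $E_s$, so these are equalities. Hence $a=w^\f$ and $b=w^+\ol w^{\,\f}$.

It remains to show that $a\in\V$. Let $0<n<m$. The sequences $\si^na$ and $\si^nb$ have the same value under $\phi$, and differ within their first $m-1$ digits. But all elements of $E_s$ lie between $a$ and $b$, so they have the same first $m-1$ digits, and the same is true of their reflections. Therefore this common value is neither $1$ nor $-1$. By Lemma \ref{lem:41} (1) we get $\ol a\prec\si^na\prec a$, and also $\ol a\prec a$. Since $\si^ma=a$, we conclude that $a\in\V$.
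\end{proof}

Next we show that a periodic centred expansion of $1$ cannot have too short a period.

\begin{lemma}\label{lem:43}
If $v^\f\in E_s$ and $m=|v|$, then $s^m\ge2$.
\end{lemma}

\begin{proof}
Let
\[
Q:=\{0\}\cup\{\pm\phi(\si^n(v^\f)): 0\le n<m\},\qquad Q':=Q+M+2\mathbb Z.
\]
Then $\pm1\in Q\subseteq[-1,1]$, so $Q'$ consists of translates of $Q$ placed end to end. Let $D$ be the set of distances between consecutive points of $Q$, or equivalently of $Q'$. By symmetry $\#D\le m$.

Since $s\phi(x)=2x_1-M+\phi(\si x)$ and $0\in Q'$, we have $sQ\subseteq Q'$. So for each $\delta\in D$ the number $s\delta$ is a sum of one or more elements of $D$. Take $\delta=\min D$. A sum of two or more elements of $D$ is at least $2\delta$. Hence, if $s^m<2$, then by induction the $m+1$ distinct numbers $\delta,s\delta,\ldots,s^m\delta$ all belong to $D$. This is impossible.
\end{proof}

\section{Entropy plateaus of $H$}\label{sec:5}

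\subsection{Level sets of $H$}
We first show that passing to a reducing word does not change the entropy, provided the entropy remains positive.

\begin{lemma}\label{lem:51}
If $v$ reduces $a\in\V$ and $g(v^\f)>1$, then $g(a)=g(v^\f)$.
\end{lemma}

\begin{proof}
Put $m=|v|$ and $s=g(a)$. As $v^\f\prec a$ we have $s\ge g(v^\f)$. Suppose that this inequality is strict. Proposition \ref{prop:31}, applied to $v^\f$, together with Lemma \ref{lem:43} gives
\[
z:=\phi_s(v^\f)<1\qquad\text{and}\qquad s^m>g(v^\f)^m\ge2.
\]
By Proposition \ref{prop:31} (2) we have $\phi_s(a)=1$, and both $\si^ma$ and $\ol v^{\,\f}$ lie in $\V(a)\subseteq X_s$. Since $\si^ma\lle\ol v^{\,\f}$, Lemma \ref{lem:41} (1) yields $\phi_s(\si^ma)\le-z$. Now \eqref{eq:41}, with $x=v^\f$ and $y=a$, gives
\[
s^m(1-z)=2+\phi_s(\si^ma)-z\le2(1-z),
\]
which is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
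By (B) and (C) we have $s=g(\al(p))\in(1,M+1]$.

Suppose that $H(q)=\log s$, and put $c=\al(q)$. By \eqref{eq:22} and Proposition \ref{prop:31} (2), the sequence $\max\V(c)$ lies in $E_s$ and is at most $c$. Hence $a_s\lle c$.

Next we prove that $c\lle b_s$. If $s=M+1$, this holds because $b_s=M^\f$. Otherwise let $s<r\le M+1$. By Proposition \ref{prop:42} and \eqref{eq:33} we have $g(b_r)\ge r>g(c)$, and so $b_r\succ c$. Let $x$ be a limit point of $b_r$ as $r\searrow s$. Then $x\lge c$, and $x\in E_s$ because $\phi_r(y)$ is jointly continuous in $r$ and $y$. Therefore $c\lle x\lle b_s$.

For the converse it is enough, by monotonicity, to show that $g(a_s)=g(b_s)=s$. We have $g(a_s)\ge s$ by \eqref{eq:33}. The first part of the proof, with $q=p$, gives $a_s\lle\al(p)$ and hence $g(a_s)\le s$. Finally, if $b_s\ne a_s$, then the word $w$ of Proposition \ref{prop:42} reduces $b_s$. So $g(b_s)=g(a_s)$ by Lemma \ref{lem:51}.
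\end{proof}

\subsection{Irreducible and $*$-irreducible intervals}
We now compare Theorem \ref{th2} with Definition \ref{def:21}. The next lemma restates the classical description of the part of $\V$ below $\la$ (see \cite{AC,dVKL}). We include the short proof.

\begin{lemma}\label{lem:52}
If $v$ reduces $a\in\V$ and $v^\f\lle\la$, then $v=u_j$ for some $j\ge1$.
\end{lemma}

\begin{proof}
Put $c=v^\f$. Then $c\prec\la$, since $\la$ is not periodic. Also $c\lge k^\f$, since $c\lge\ol c$, and this inequality is strict if $M$ is odd. For odd $M$ we set $u_0:=k$, so that $u_{j+1}=u_j^+\ol{u_j^+}$ holds for $j=0$ as well. As $u_j^\f\to\la$, there is an index $j$ with
\[
u_j^\f\lle c\prec u_{j+1}^\f=u_j^+\,\ol{u_{j+1}}^{\,\f}.
\]
If $c\ne u_j^\f$, then $c=u_j^+\ol x$ for some $x\in\Sigma$, by \eqref{eq:21}. But then $x\succ u_{j+1}^\f\succ c$, contrary to $c\in\V$. Thus $v^\f=u_j^\f$ and $j\ge1$.

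The length of $u_j$ is a power of two, and if it exceeds $1$ then the two halves of $u_j$ begin with the distinct digits $k+1$ and $M-k-1$. So $u_j$ is not a power of a shorter word, and $v=u_j^r$ for some $r\ge1$. Since $a$ begins with $v^+=u_j^{r-1}u_j^+$, \eqref{eq:21} gives $r=1$.
\end{proof}

\begin{proposition}\label{prop:53}
Let $a\in\V$ with $a\succ\la$ and $a\ne\xi(1)$, and put $s=g(a)$. The following are equivalent:
\begin{enumerate}
\item $a$ is irreducible or $*$-irreducible;
\item every word $v$ that reduces $a$ satisfies $v^\f\lle\la$;
\item $a=a_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $s>1$ by \eqref{eq:23}, and that $a\in E_s$ by Proposition \ref{prop:31} (2).

$(1)\Rightarrow(2)$. If $a$ is irreducible there is nothing to prove. Suppose that $a$ is $*$-irreducible, with $\xi(n+1)\lle a\prec\xi(n)$. Then $a$ begins with $\la_1\ldots\la_{\ell_{n+1}}$, and any $v$ that reduces $a$ has length at most $\ell_{n+1}$. So $v^+$ is a prefix of $\la$, and $v^\f\prec\la$.

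$(2)\Rightarrow(1)$. By Lemma \ref{lem:52}, any word that reduces $a$ is some $u_j$, and then $a\lle\xi(j)$. If $a\succ\xi(1)$ there is no such $j$, so $a$ is irreducible. Otherwise $\xi(n+1)\lle a\prec\xi(n)$ for some $n\ge1$. Then $j\le n+1$, so $a$ is $*$-irreducible.

$(2)\Rightarrow(3)$. Suppose that $a\ne a_s$. By Proposition \ref{prop:42} we have $a_s=w^\f\prec a\lle w^+\ol w^{\,\f}$, and by \eqref{eq:21} the sequence $a$ begins with $w^+$. Thus $w$ reduces $a$. Moreover $g(w^\f)\ge s>1$ by \eqref{eq:33}. So $w^\f\succ\la$ by \eqref{eq:23}, and (2) fails.

$(3)\Rightarrow(2)$. Suppose that $v$ reduces $a$ and $v^\f\succ\la$. By \eqref{eq:23} and Lemma \ref{lem:51} we have $g(v^\f)=s$, and so $v^\f\in E_s$ by Proposition \ref{prop:31} (2). Since $v^\f\prec a$, (3) fails.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Let $[p_L,p_R]\subseteq(q_c,M+1]$ and write $H(p_L)=\log s$. The sequences $a_s$ and $b_s$ lie in $\V$, and hence in the range of $\al$. So by Theorem \ref{th2} the interval $[p_L,p_R]$ is an entropy plateau if and only if
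\begin{equation}\label{eq:51}
\al(p_L)=a_s\ne b_s=\al(p_R).
\end{equation}

Suppose that \eqref{eq:51} holds. By Proposition \ref{prop:42} we have $\al(p_L)=w^\f\in\V$ and $\al(p_R)=w^+\ol w^{\,\f}$. As $w^\f\succ\la$ and $w^\f\ne\xi(1)$, Proposition \ref{prop:53} shows that $\al(p_L)$ is irreducible or $*$-irreducible. Hence so is $[p_L,p_R]$.

Conversely, let $[p_L,p_R]$ be irreducible or $*$-irreducible, with $\al(p_L)=v^\f$ and $\al(p_R)=v^+\ol v^{\,\f}$. Then $v^\f=a_s$ by Proposition \ref{prop:53}, and $\al(p_R)\in E_s$ by Lemma \ref{lem:41} (2). Thus $a_s\ne b_s$, and with $w$ as in Proposition \ref{prop:42},
\[
w^\f=a_s\prec\al(p_R)\lle b_s=w^+\ol w^{\,\f}.
\]
By (A) and \eqref{eq:21} the sequence $\al(p_R)$ begins with $w^+$. So the first place where it differs from $a_s$ is both $|v|$ and $|w|$. Hence $v=w$, and \eqref{eq:51} holds.
\end{proof}

\begin{example}\label{ex:54}
By Proposition \ref{prop:31}, the growth rate $g(a)$ of $a\in\V$ is the largest root $s>1$ of $\phi_s(a)=1$, when there is one. This recovers two values computed in \cite{ABK}.

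Let $M=8$ and $a=(543)^\f$. Then $\phi_s(a)=2(s+1)/(s^2+s+1)$, so $g(a)$ is the golden ratio. The level set $\{H=\log\frac{1+\sqrt5}{2}\}$ is the plateau with $\al(p_L)=(543)^\f$ and $\al(p_R)=544(345)^\f$.

Now let $M$ be arbitrary, and define $q_T$ by $\al(q_T)=\xi(1)\in\V$. For even $M$ we have $\phi_s(\xi(1))=2/s$, so $H(q_T)=\log2$. For odd $M$ we have $\phi_s(\xi(1))=(s+2)/(s^2+s)$, so $H(q_T)=\frac12\log2$. In these bases the proper tails of $\xi(1)$ have the values $0$ and $\pm(\sqrt2-1)$ respectively. None of these is $\pm1$, so \eqref{eq:41} gives $E_s=\{\xi(1)\}$, and $q_T$ lies in no plateau. Since $u_1$ reduces every $a\in\V$ with $\la\prec a\lle\xi(1)$, the irreducible intervals lie to the right of $q_T$ and the $*$-irreducible intervals to its left.
\end{example}

\noindent\textbf{Final remarks on the plateaus.}
Theorem \ref{th2} says that a value $\log s>0$ of $H$ is taken on a plateau exactly when $1$ has more than one centred expansion in base $s$. The distinction between irreducible and $*$-irreducible intervals plays no part in this criterion. By Proposition \ref{prop:53}, it reflects only whether some of the words $u_j$ reduce $\al(p_L)$. The other theorems of \cite{ABK}, which concern transitivity, the bifurcation set and the box dimension, are neither used nor reproved here.

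\end{document}
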